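# A short proof that the critical Brezis–Seeger–Van Schaftingen–Yung spaces are not normable and strictly contain the Hardy–Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-1\le\gamma<0$. Chen, Yang, Yuan and Zhang proved that the spaces $\dot W^{1,1}(\gamma)$ and $\dot{BV}(\gamma)$ are not normable and strictly contain the Hardy–Sobolev space $\dot H^{1,1}$. We give a short proof of both theorems. The main step is to average disjoint translates of an arbitrary test function. This shows that normability would imply the weak-type gradient inequality, which is false in this range. The same argument applies to every dimension and every $\gamma$ in the range. Strictness of the inclusion then follows because $\dot H^{1,1}$ is normed.

## 1. Introduction

Let $N\ge1$ and $\gamma<0$. For a measurable function $u:\mathbb R^N\to\mathbb R$ put

$$
Qu(x,y)=\frac{|u(x)-u(y)|}{|x-y|^{1+\gamma}},\qquad
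d\nu=|x-y|^{\gamma-N}\,dx\,dy,\qquad
[u]=\sup_{\lambda>0}\lambda\,\nu\{Qu>\lambda\}.
$$

The space $\dot W^{1,1}(\gamma)$ consists of the $u\in L^1_{\rm loc}(\mathbb R^N)$ with $\nabla u\in L^1$ and $[u]<\infty$. It carries the quasi-seminorm

$$
\|u\|=\|\nabla u\|_1+[u].
$$

The space $\dot{BV}(\gamma)$ is defined in the same way, with $\nabla u$ a finite measure and $\|\nabla u\|_1$ replaced by its total variation. Modulo constants, either space is called *normable* if $\|\cdot\|$ is equivalent to a norm on it.

Write $\psi_t=t^{-N}\psi(\cdot/t)$, and fix $\varphi\in C_c^\infty(\mathbb R^N)$ with $\int\varphi=1$. The Hardy space $H^1$ and the Hardy–Sobolev space $\dot H^{1,1}$ consist of the tempered distributions for which, respectively,

$$
\|f\|_{H^1}=\Big\|\sup_{t>0}|\varphi_t*f|\Big\|_1
\qquad\text{and}\qquad
\|u\|_{\dot H^{1,1}}=\sum_{j=1}^N\|\partial_ju\|_{H^1}
$$

are finite. Replacing $\varphi$ by $\varphi_\varepsilon$ changes neither quantity, so we assume that $\varphi$ is supported in the unit ball.

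**Theorem** (Chen–Yang–Yuan–Zhang [2, Theorems 1.2 and 1.4]). *Let $N\ge1$ and $-1\le\gamma<0$.*

**(a)** *Neither $\dot W^{1,1}(\gamma)/\mathbb R$ nor $\dot{BV}(\gamma)/\mathbb R$ is normable.*

**(b)** *$\dot H^{1,1}\subsetneq\dot W^{1,1}(\gamma)$ and $\dot H^{1,1}\subsetneq\dot{BV}(\gamma)$, and the inclusions are continuous.*

Since $\dot W^{1,1}(\gamma)$ is a subspace of $\dot{BV}(\gamma)$ with the same quasi-seminorm, it suffices to prove both parts for $\dot W^{1,1}(\gamma)$.

### Previous work

Brezis, Seeger, Van Schaftingen and Yung [1, Theorem 1.4] showed that, for negative $\gamma$, the gradient inequality

$$
[u]\le C\|\nabla u\|_1\qquad\text{for all }u\in C_c^\infty(\mathbb R^N)
\tag{G}
$$

fails exactly when $-1\le\gamma<0$. They asked whether the spaces above are normable in this range, and how they relate to $\dot H^{1,1}$ [1, Section 7A].

The answer in [2] is, to my knowledge, the only previous proof of the Theorem. It derives the inclusion from a theorem of Koskela and Saksman [4], and then uses three one-dimensional constructions:

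- Strictness comes from a logarithmic function, with a case analysis of its level sets and an estimate of a Hilbert transform.
- Non-normability for $-1<\gamma<0$ comes from decomposing the approximate Cantor functions of [1].
- Non-normability for $\gamma=-1$ comes from copies of finite-dimensional weak $\ell^1$, built with a logarithmic change of variables and a hyperbolic kernel.

Each construction is then lifted to $\mathbb R^N$ by its own argument.

### What is new

The statement of the Theorem is not new. The contribution is to replace the three constructions and their liftings by two short deductions.

1. **Normability implies (G)** (Proposition 3). So part (a) follows from the failure of (G), whichever counterexample is used.
2. **Strictness follows from the proof of (a)** (Section 6). No particular function has to be estimated. Unlike [2], this argument does not give a closed formula for a function outside $\dot H^{1,1}$.

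The argument uses two earlier results: the failure of (G), and one direction of the Koskela–Saksman theorem. We include short proofs of both, in Sections 4 and 5, so no result of [1], [2] or [4] is assumed.

Beyond basic real analysis, we use only the following textbook facts about $H^1$, and only in Section 5 (see [3] and [5, Chapter III]). First, $H^1$ embeds continuously in $L^1$. Second, for every bounded subset $\mathcal B$ of the Schwartz space, the Fefferman–Stein grand maximal inequality holds:

$$
\Big\|\sup_{\psi\in\mathcal B}\,\sup_{t>0}|\psi_t*f|\Big\|_1\le C_{\mathcal B}\|f\|_{H^1}.
\tag{FS}
$$

## 2. Two observations

The first observation is the computation in [1, proof of Proposition 2.1]. The second also appears in the endpoint argument of [2]. Put $\kappa=|\mathbb S^{N-1}|/|\gamma|$.

**Lemma 1.** *For $0\le g\in L^1(\mathbb R^N)$ and $\lambda>0$,*

$$
\nu\{(x,y):g(x)|x-y|^{-\gamma}>\lambda\}=\kappa\|g\|_1/\lambda .
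\tag{1}
$$

*Consequently $[u]\le4\kappa\|g\|_1$ whenever*

$$
|u(x)-u(y)|\le|x-y|\,\big(g(x)+g(y)\big)\quad\text{for a.e. }(x,y).
\tag{2}
$$

*Proof.* Fix $x$ with $0<g(x)<\infty$. The condition in (1) says that $|x-y|>r$, where $r^\gamma=g(x)/\lambda$. Now

$$
\int_{|h|>r}|h|^{\gamma-N}dh=\kappa r^\gamma=\kappa g(x)/\lambda,
$$

and integration in $x$ gives (1). Under (2), the inequality $Qu(x,y)>2\lambda$ forces $g(x)|x-y|^{-\gamma}>\lambda$ or $g(y)|x-y|^{-\gamma}>\lambda$. Hence $\nu\{Qu>2\lambda\}\le2\kappa\|g\|_1/\lambda$. ∎

Taking $g=\|\nabla u\|_\infty\mathbf 1_{\operatorname{supp}u}$ shows that $C_c^\infty\subset\dot W^{1,1}(\gamma)$.

**Lemma 2.** *If $w=\sum_kw_k$ is a finite or countable sum of functions with pairwise disjoint supports, then*

$$
\nu\{Qw>2\lambda\}\le\sum_k\nu\{Qw_k>\lambda\}\qquad(\lambda>0).
$$

*Proof.* For each $(x,y)$, at most two of the differences $w_k(x)-w_k(y)$ are nonzero. Hence $Qw\le2\max_kQw_k$. ∎

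## 3. Normability implies the gradient inequality

If $\dot W^{1,1}(\gamma)/\mathbb R$ is normable, the triangle inequality for an equivalent norm gives a constant $K$ such that

$$
\Big\|\sum_{i=1}^mf_i\Big\|\le K\sum_{i=1}^m\|f_i\|
\qquad\text{for all }m\ge1\text{ and }f_1,\dots,f_m\in C_c^\infty .
\tag{T}
$$

**Proposition 3.** *For every $N\ge1$ and $\gamma<0$, (T) implies (G) with $C=K(1+2\kappa)$.*

We average cyclic shifts of $(1,\frac12,\dots,\frac1m)$. This is the classical way to see that weak $\ell^1$ is not normable, and a version of it is applied in [2] to specially built blocks. It works for translates of any test function $u$, because $Qu$ is controlled by $\nabla u$ near the diagonal and is $\nu$-integrable away from it.

*Proof.* Fix $u\in C_c^\infty$, a ball $B\supset\operatorname{supp}u$, and $\delta>0$. Put

$$
g_\delta(x)=\max_{|z-x|\le\delta}|\nabla u(z)|,\qquad R=Qu\cdot\mathbf 1_{\{|x-y|>\delta\}}.
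$$

Then

$$
I_\delta:=\int R\,d\nu\le2\|u\|_1\int_{|h|>\delta}|h|^{-N-1}dh<\infty .
$$

For $|x-y|\le\delta$ the mean value theorem gives $Qu(x,y)\le g_\delta(x)|x-y|^{-\gamma}$. So by (1),

$$
\nu\{Qu>\lambda\}\le\kappa\|g_\delta\|_1/\lambda+\nu\{R>\lambda\}\qquad(\lambda>0).
\tag{3}
$$

Take $m$ disjoint translates $B_1,\dots,B_m$ of $B$, and let $u_1,\dots,u_m$ be the corresponding translates of $u$. Reading indices modulo $m$, put

$$
f_i=\sum_{k=1}^m\frac{u_{i+k}}{k}\quad(1\le i\le m),\qquad L_m=\sum_{k=1}^m\frac1k .
$$

*Upper bound for each $f_i$.* By Lemma 2, translation invariance, (3), and the pointwise inequality $\sum_{k\ge1}\mathbf 1_{\{R>k\lambda\}}\le R/\lambda$,

$$
\nu\{Qf_i>2\lambda\}\le\sum_{k=1}^m\nu\{Qu>k\lambda\}\le\frac{\kappa\|g_\delta\|_1L_m+I_\delta}{\lambda}.
$$

Also $\|\nabla f_i\|_1=L_m\|\nabla u\|_1$. Therefore

$$
\|f_i\|\le L_m\big(\|\nabla u\|_1+2\kappa\|g_\delta\|_1\big)+2I_\delta .
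\tag{4}
$$

*Lower bound for the sum.* We have $\sum_if_i=L_mw$, where $w=u_1+\dots+u_m$. The sets $B_j\times B_j$ are disjoint, and $Qw=Qu_j$ on $B_j\times B_j$. So for every $\lambda>0$,

$$
\Big\|\sum_{i=1}^mf_i\Big\|\ge L_m[w]\ge mL_m\,\lambda\,\nu\big(\{Qu>\lambda\}\cap(B\times B)\big).
\tag{5}
$$

Insert (4) and (5) into (T), divide by $mL_m$, and let $m\to\infty$. Since $L_m\to\infty$, the term containing $I_\delta$ disappears:

$$
\lambda\,\nu\big(\{Qu>\lambda\}\cap(B\times B)\big)\le K\big(\|\nabla u\|_1+2\kappa\|g_\delta\|_1\big).
$$

As $\delta\to0$, dominated convergence gives $\|g_\delta\|_1\to\|\nabla u\|_1$. Finally, let $B$ increase to $\mathbb R^N$ and take the supremum over $\lambda$. ∎

## 4. The gradient inequality fails: proof of (a)

The next lemma is part of [1, Theorem 1.4], and the use of a Cantor set of dimension $1+\gamma$ is taken from [1]. We need no rate of blow-up, so Fatou's lemma gives a short proof directly in $\mathbb R^N$.

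**Lemma 4.** *If $-1\le\gamma<0$, then (G) is false for every $C$.*

*Proof.* Put $s=1+\gamma\in[0,1)$. There is a nondecreasing function $F:\mathbb R\to[0,1]$ such that the following holds for arbitrarily small $r>0$:

$(*)$ There are $r^{-s}$ disjoint intervals $[a,a+r]\subset[0,1]$ with $F(a+r)-F(a)=r^s$.

For $s=0$, take $F=\mathbf 1_{(0,\infty)}$ and $a=0$. For $s>0$, let $\rho=2^{-1/s}<\frac12$, and form a Cantor set from $[0,1]$ by repeatedly keeping the two end subintervals of relative length $\rho$. Its Cantor function $F$ increases by $2^{-n}$ across each of the $2^n$ intervals of generation $n$. This is $(*)$ with $r=\rho^n$.

Let $v(x)=F(x_1)\mathbf 1_{(-2,2)^N}(x)$. It is a tensor product of compactly supported $BV$ functions of one variable, so it is a compactly supported $BV$ function. For $r<\frac13$ as in $(*)$, let $S_r$ be the set of pairs $(x,x+h)$ with

$$
x_1\in\bigcup_a(a-r,a),\qquad x_2,\dots,x_N\in(0,1),\qquad h\in(2r,3r)^N .
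$$

For such a pair, both points lie in $(-2,2)^N$, and $x_1<a<a+r<x_1+h_1$ for some $a$. Hence $v(x+h)-v(x)\ge r^s$, while $|h|\le3Nr$. It follows that

$$
Qv\ge(3N)^{-s}>\lambda_0:=(3N)^{-1}\quad\text{on }S_r .
$$

The intervals $(a-r,a)$ are disjoint and have total length $r^{1-s}=r^{-\gamma}$, so

$$
\nu(S_r)\ge r^{-\gamma}\cdot r^N\cdot(3Nr)^{\gamma-N}=(3N)^{\gamma-N}.
$$

The sets $S_r$ and $S_{r'}$ are disjoint when $r'<r/2$. Using infinitely many values of $r$, we get $\nu\{Qv>\lambda_0\}=\infty$.

Standard mollifications $v_n\in C_c^\infty$ of $v$ satisfy $\sup_n\|\nabla v_n\|_1<\infty$ and $v_n\to v$ a.e. Thus $Qv_n\to Qv$ $\nu$-a.e., and Fatou's lemma gives

$$
\liminf_n\,[v_n]\ge\lambda_0\liminf_n\nu\{Qv_n>\lambda_0\}\ge\lambda_0\,\nu\{Qv>\lambda_0\}=\infty .
$$

So (G) fails. ∎

From now on $-1\le\gamma<0$. By Proposition 3 and Lemma 4, **(T) is false for every $K$**. This proves part (a).

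## 5. The inclusion in (b)

Let $u\in\dot H^{1,1}$. Since $H^1$ embeds in $L^1$, we have $\|\nabla u\|_1\le C\|u\|_{\dot H^{1,1}}$. In particular $u$ is a locally integrable function, as is every distribution with integrable gradient.

As in [2], we apply Lemma 1 to the pointwise inequality (2), which for $u\in\dot H^{1,1}$ is due to Koskela and Saksman [4]. The following proof of (2) is a continuous version of their telescoping argument.

For $|\omega|\le1$ and $1\le j\le N$, put

$$
\varphi^\omega(z)=\varphi(z+\omega),\qquad\psi^{j,\omega}(z)=z_j\varphi^\omega(z).
$$

The functions $\psi^{j,\omega}$ form a bounded subset of the Schwartz space. So by (FS),

$$
g:=\sum_{j=1}^N\ \sup_{|\omega|\le1,\ t>0}|\psi^{j,\omega}_t*\partial_ju|
\qquad\text{satisfies}\qquad\|g\|_1\le C\|u\|_{\dot H^{1,1}}.
$$

Direct differentiation gives $\partial_t(\varphi^\omega_t)=-\sum_j\partial_j(\psi^{j,\omega}_t)$, and hence $|\partial_t(\varphi_t^\omega*u)(x)|\le g(x)$. If $x$ is a Lebesgue point of $u$, then $\varphi^\omega_t*u(x)\to u(x)$ as $t\to0$. Integrating in $t$, we obtain

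$$
|\varphi_t^\omega*u(x)-u(x)|\le t\,g(x).
\tag{6}
$$

Given distinct Lebesgue points $x$ and $y$, take $t=|x-y|$ and $\omega=(y-x)/t$. Then $\varphi_t^\omega*u(x)=\varphi_t^0*u(y)$. Applying (6) at $x$ with this $\omega$, and at $y$ with $\omega=0$, gives (2). By Lemma 1, $u\in\dot W^{1,1}(\gamma)$ and

$$
\|u\|\le C_0\|u\|_{\dot H^{1,1}},
\tag{7}
$$

where $C_0$ depends only on $N$, $\gamma$ and $\varphi$.

## 6. Strictness in (b)

Suppose that $\|f\|_{\dot H^{1,1}}\le C_1\|f\|$ for all $f\in C_c^\infty$. Then (7) and the triangle inequality in $\dot H^{1,1}$ give

$$
\Big\|\sum_if_i\Big\|\le C_0\sum_i\|f_i\|_{\dot H^{1,1}}\le C_0C_1\sum_i\|f_i\|.
$$

This is (T), which is false. Hence there are $u_n\in C_c^\infty$, $n\ge1$, with

$$
\|u_n\|\le2^{-n}\qquad\text{and}\qquad\|u_n\|_{\dot H^{1,1}}>n .
$$

We place these functions far apart and add them, in the usual gliding-hump manner. For an open ball $B$ and a smooth function $f$, put

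$$
P_B(f)=\sum_{j=1}^N\int_B\ \sup_{0<t<\operatorname{dist}(x,\partial B)}|\varphi_t*\partial_jf(x)|\,dx .
$$

This quantity depends only on $f|_B$. By monotone convergence, it increases to $\|f\|_{\dot H^{1,1}}$ as $B$ increases to $\mathbb R^N$. So we can choose balls $B_n\supset\operatorname{supp}u_n$ with $P_{B_n}(u_n)>n$. After translating each pair $(u_n,B_n)$, we may assume that the $B_n$ are disjoint and that $\operatorname{dist}(0,B_n)\to\infty$.

The function $u=\sum_nu_n$ is then smooth. Lemma 2 gives $\|u\|\le2\sum_n\|u_n\|\le2$, so $u\in\dot W^{1,1}(\gamma)$. On the other hand,

$$
\|u\|_{\dot H^{1,1}}\ge P_{B_n}(u)=P_{B_n}(u_n)>n\qquad\text{for every }n,
$$

so $u\notin\dot H^{1,1}$. This completes the proof of the Theorem. ∎
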